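\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hypo}[theo]{Hypothesis}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Survivors of two-species annihilation in three dimensions: the dipole law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Summary:} Let $N$ particles of two types start at random in a ball of $\ZZ^3$, at unit density, and perform simple random walks, opposite types annihilating on contact. Amar, Ben-Naim, Davis and Krapivsky predicted that order $N^{1/3}$ particles survive forever when the two populations are equal, and that order $N^{1/6}$ minority particles survive on average when the types are chosen by fair coins. We prove that the correct orders are $N^{5/12}$ and $N^{1/3}$. We also find the limit law in the first case, the constant in the second, and the exponent of the imbalance at which the minority dies out. The number of survivors is governed by the initial dipole moment, through a singular solution of a reaction-diffusion equation.

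\medskip
\noindent{\bf Key words:} annihilating random walks, finite-size scaling, kinetic limit, singular initial data.

\medskip
\noindent{\bf 2020 AMS-classification:} 60K35, 82C22, 35K57, 60F05.

\section{Introduction}

Consider finitely many particles of types $A$ and $B$ on $\ZZ^3$. Each particle jumps to each of the six neighbouring sites at rate one. A particle which lands on a site occupied by the other type is removed, together with one particle of that type. Let $a_t(x)$ and $b_t(x)$ be the numbers of particles of the two types at site $x$ and time $t$, and let $\eta_t=a_t-b_t$. The {\bf charge} and the {\bf dipole moment} of the initial state are
\[
Q=\sum_x\eta_0(x),\qquad D=\sum_x x\,\eta_0(x).
\]
We name the types so that $Q\ge0$. The walks are transient, so some particles may never be annihilated. Our subject is the number
\[
M=\lim_{t\to\infty}\sum_x b_t(x)
\]
of surviving minority particles. The number of surviving majority particles is $M+Q$.

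\begin{defi}\label{Dcloud}
Let $\Lambda=\{x\in\ZZ^3:|x|\le L\}$ and $N=|\Lambda|$. Draw $N$ positions uniformly from $\Lambda$, either with or without replacement.
\begin{itemize}
\item In the {\bf cloud of charge $Q$}, where $0\le Q\le N$ and $Q\equiv N$ modulo $2$, the first $(N+Q)/2$ positions receive a particle of type $A$ and the others a particle of type $B$.
\item In the {\bf cloud with equal concentrations}, the types are chosen by independent fair coins.
\end{itemize}
Opposite particles placed at the same site are cancelled at time zero.
\end{defi}

Amar, Ben-Naim, Davis and Krapivsky \cite{ABDK} studied randomly placed particles by means of rate equations and simulations. They predicted that $\E M$ has order $N^{1/3}$ when $Q=0$, that the critical charge separating survival from extinction of the minority has order $N^{1/3}$, and that $\E M$ has order $N^{1/6}$ for equal concentrations. We show that these three exponents are incorrect and we determine the true ones.

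Most earlier work on this reaction concerns infinitely many particles. Ovchinnikov and Zeldovich \cite{OZ} and Toussaint and Wilczek \cite{TW} saw that fluctuations of the initial charge slow down the decay. Bramson and Lebowitz \cite{BL91} proved that, from equal Poisson densities on $\ZZ^d$, the density has order $t^{-d/4}$ for $d\le4$ and $t^{-1}$ for $d\ge4$. They described the segregation of the types for $d<4$ in \cite{BL01}. For a finite cloud of a single species, Ben-Naim and Krapivsky \cite{BK} predicted order $L^{d-2}$ survivors when $d\ge3$. The same order occurs in the theorems of Angel, Berestycki and Limic \cite{ABL} on spatial coalescents. We know of no earlier rigorous result on the order of $M$.

Here is the mechanism behind our exponents. The field $\eta_t$ follows the heat equation up to noise. If $Q=0$, then for $t\gg L^2$ it looks like a spreading dipole, which contains about $|D|/\sqrt t$ particles. A cloud of diameter $\sqrt t$ stops reacting efficiently once it has only about $\sqrt t$ particles. This happens when $t\approx|D|$, and leaves about $\sqrt{|D|}$ survivors. In a random cloud, $|D|$ has order $\sqrt N L\approx N^{5/6}$.

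The precise statement involves the equation
\begin{equation}\label{PDE}
\partial_t v=\Delta v-\kappa\,v\,(v+\varphi),\qquad
\varphi_t=\varphi^{q,p}_t=q\,g_t-p\cdot\nabla g_t,
\end{equation}
on $(0,\infty)\times\RR^3$. Here $q\ge0$, $p\in\RR^3$, $g_t(y)=(4\pi t)^{-3/2}e^{-|y|^2/4t}$, and $\kappa/12$ is the probability that simple random walk on $\ZZ^3$ never returns to its starting point. We shall prove that \eqref{PDE} has exactly one solution with $v\ge0$ and $v+\varphi\ge0$ which starts from the origin, in the sense of Definition \ref{Dsol}. Its final mass has the form
\begin{equation}\label{EF}
\cM(q,p):=\lim_{t\to\infty}\int v_t(y)\,dy=\sqrt{|p|}\;F\big(q/\sqrt{|p|}\big),\qquad \cM(q,0)=0,
\end{equation}
where $F:[0,\infty)\to(0,\infty)$ is continuous and decays faster than any power.

\begin{theo}\label{Tmain}
Let $G$ be a standard Gaussian vector in $\RR^3$ and $\sigma=5^{-1/2}(3/(4\pi))^{1/3}$. The limits below are taken as $L\to\infty$.
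\begin{enumerate}
\item For the cloud of charge $Q$ with $Q/N^{5/12}\to q\in[0,\infty)$, the variable $M/N^{5/12}$ converges in law to $\cM(q,\sigma G)$, and the expectations converge. In particular, for equal populations,
\[
N^{-5/12}M\longrightarrow F(0)\sqrt{\sigma|G|}\quad\text{in law}.
\]
\item For every $k$ there is $C_k$ such that, for all $N$ and $Q$, the cloud of charge $Q$ satisfies
\[
\E M\le C_k\,N^{5/12}\big(1+Q/N^{5/12}\big)^{-k}.
\]
\item For the cloud with equal concentrations,
\[
N^{-1/3}\,\E M\longrightarrow\frac{4\sigma}{\pi}\int_0^\infty F(z)\,dz\in(0,\infty).
\]
\end{enumerate}
\end{theo}

\begin{rem}
\begin{enumerate}
\item[(i)] The critical charge is thus $N^{5/12+o(1)}$. With probability tending to one, the minority survives if $Q=O(N^{5/12})$ and dies out if $Q\ge N^{5/12+\eps}$ for a fixed $\eps>0$.
\item[(ii)] The simulations which support the exponent $1/3$ in \cite{ABDK} start, for $Q=0$, with one particle of each type at every site; see Section VII there. That state has $D=0$. Our theorem does not contradict those data, and we do not determine the order of $M$ for that state. In their simulations with one particle per site, the authors of \cite{ABDK} report that they could not confirm the exponent $1/6$ directly.
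\end{enumerate}
\end{rem}

Theorem \ref{Tmain} follows from a law of large numbers for general initial states, Theorem \ref{Tgen}. Put $R=N^{5/12}$. The proof has to deal with three points.
\begin{enumerate}
\item The population must fall from $N$ to order $R$ by time $R^2$. We obtain this, with no logarithmic loss, from a recursion for an exponentially weighted count of the minority. The same recursion gives the extinction bound. It rests on an idea of \cite{BL91}: in a box, the reaction quickly removes whatever is not protected by the local charge.
\item At times of order $R^2$ the system is in the regime of constant mean free path, studied for annihilating and coagulating spheres in \cite{LN,Sz,HR}. Our particles are not independent when they enter this regime. We identify the limit using only the fact that the living particles form a subset of a family of independent walks.
\item The limit has infinite mass at time zero, and nothing is known about its minority near the origin. This information turns out to be unnecessary. The reason is the one found by Brezis and Friedman \cite{BF}: in dimension three, quadratic absorption removes a point singularity.
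\end{enumerate}

Section 2 collects notation and three elementary lemmas. Section 3 treats equation \eqref{PDE}. Section 4 contains the estimates on the particle system. In Section 5 we pass to the limit and prove the theorems.

\section{Preliminaries}

The bracket $\br{\cdot,\cdot}$ denotes a sum over $\ZZ^3$ or an integral over $\RR^3$. For a random variable, $\|\cdot\|_m$ is the norm of $L^m(\PP)$. Lipschitz constants refer to the Euclidean distance. The total number of particles,
\[
n_t=Q+2\br{b_t,1},
\]
is non-increasing in $t$.

We write $P_t(x)$ for the transition kernel of one walk, and $P_t$ for its semigroup. We use the following classical facts, see \cite{LL}:
\begin{equation}\label{RW}
\sup_xP_t(x)\le Ct^{-3/2},\qquad \int_0^\infty P_{2t}(0)\,dt=\frac1\kappa,
\end{equation}
and the local limit theorem
\begin{equation}\label{LLT}
t^{3/2}\sup_x|P_t(x)-g_t(x)|+\sum_x|P_t(x)-g_t(x)|\longrightarrow0\qquad(t\to\infty).
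\end{equation}
The difference of two independent walks has kernel $P_{2t}$.

We construct the system as follows. Label the particles. Given the initial state, assign to each label $i$ an independent walk $X_i$, defined for all times. Particle $i$ follows $X_i$ as long as it lives. A particle which lands on living particles of the other type annihilates with the one of smallest label. Simultaneous jumps, which have probability zero, are carried out in the order of the labels. Let $\cF_t$ be generated by the initial state and all the paths up to time $t$. If the paths of two opposite particles meet, then at least one of the two is dead from that time on.

\begin{lemma}\label{Lmeet}
Let $X,Y,Z$ be independent walks with arbitrary starting points. Let $t>0$, $h\ge1$ and $I=[t,t+h]$.
\begin{enumerate}
\item Let $J$ be $h$ plus the number of jumps of $Y$ in $I$, so that $\|J\|_2\le Ch$. Then
\[
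\PP(X\text{ meets }Y\text{ in }I\mid Y)\le Ct^{-3/2}J.
\]
Consequently, $X$ meets $Y$ in $I$ with probability at most $Cht^{-3/2}$, and both $X$ and $Z$ do so with probability at most $Ch^2t^{-3}$. For $t\ge1$, $X$ meets $Y$ in $[t,\infty)$ with probability at most $Ct^{-1/2}$.
\item Let $\pi_h(z)$ be the probability that two walks whose starting points differ by $z$ meet in $[0,h]$. Then, as $h\to\infty$,
\[
\sum_z\Big|\pi_h(z)-\kappa\int_0^hP_{2s}(z)\,ds\Big|=o(h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. If the walks meet in $I$, then they coincide at time $t$, or they coincide at a jump time of $Y$, or $X$ jumps onto $Y$. Given $Y$, the expected number of jumps of the last kind is at most $6h\sup_{s\ge t,x}P_s(x)$. Now \eqref{RW} gives the first bound. The other bounds follow by conditional independence and by summing over dyadic intervals.

2. Put $\Gamma_h(z)=\int_0^hP_{2s}(z)\,ds$, so that $\sum_z\Gamma_h(z)=h$. The strong Markov property at the first meeting gives
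\[
\kappa\,\Gamma_h(z)\le\pi_h(z)\le\Gamma_{h+\sqrt h}(z)/\Gamma_{\sqrt h}(0).
\]
Sum over $z$ and use $\Gamma_{\sqrt h}(0)\to1/\kappa$.
\end{proof}

The next proof uses the familiar fact that one extra particle creates exactly one discrepancy; compare the tracers of \cite{CRS}.

\begin{lemma}\label{Lconc}
For bounded $\psi$, $s\le t$ and $m\ge1$,
\[
\E\Big[\big|\br{b_t,\psi}-\E[\br{b_t,\psi}\mid\cF_s]\big|^m\,\Big|\,\cF_s\Big]\le C_m\|\psi\|_\infty^m\,n_s^{m/2}.
\]
\end{lemma}

\begin{proof}
Run two systems with the same paths, and suppose that their sets of living labels are $S$ and $S\cup\{j\}$. The next jump acts in the same way on both, unless it kills $j$ together with some $i\in S$. In that case the larger system becomes $S\setminus\{i\}$. The smaller one either stays $S$ or becomes $S\setminus\{i,l\}$ for some $l$. So the two sets always differ by exactly one label.

Deleting a particle at time $s$ therefore changes $\br{b_t,\psi}$ by at most $\|\psi\|_\infty$. Changing its future path changes $\br{b_t,\psi}$ by at most $2\|\psi\|_\infty$. Given $\cF_s$, the $n_s$ relevant future paths are independent. By the bounded differences inequality \cite{McD}, a deviation larger than $x$ has conditional probability at most $2\exp(-x^2/(2n_s\|\psi\|_\infty^2))$.
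\end{proof}

\begin{lemma}\label{Lmart}
For bounded Lipschitz $\psi$ and $m\ge1$,
\[
\big\|\br{\eta_t,\psi}-\br{\eta_0,P_t\psi}\big\|_{2m}\le C_m\Lip(\psi)\Big(1+\int_0^t\|n_s\|_m\,ds\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
A jump from $x$ to $y$ changes $\eta$ by $\pm(\delta_y-\delta_x)$, according to the type, whether or not it causes an annihilation. Hence $Z_s=\br{\eta_s,P_{t-s}\psi}-\br{\eta_0,P_t\psi}$ is a martingale on $[0,t]$. Its jumps are at most $\Lip(\psi)$ in size, and its predictable bracket satisfies $\br Z_t\le6\Lip(\psi)^2\int_0^tn_s\,ds$. We conclude by the Burkholder--Rosenthal inequality \cite{Bu,LLP},
\[
\|Z_t\|_{2m}\le C_m\Big(\|\br Z_t\|_m^{1/2}+\big\|\sup_{s\le t}|Z_s-Z_{s-}|\big\|_{2m}\Big).\qedhere
\]
\end{proof}

\section{A reaction-diffusion equation with singular data}

\begin{defi}\label{Dsol}
A measurable function $v$ on $(0,\infty)\times\RR^3$ is a {\bf solution of \eqref{PDE} with data $(q,p)$} if it has the following properties.
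\begin{enumerate}
\item $v\ge0$, $u:=v+\varphi\ge0$, and $\|v_t\|_{L^1}+\|v_t\|_{L^\infty}$ is locally bounded in $t>0$.
\item For $\psi\in C_c^\infty(\RR^3)$ and $0<t_1<t_2$,
\begin{equation}\label{Eweak}
\br{v_{t_2},\psi}-\br{v_{t_1},\psi}=\int_{t_1}^{t_2}\big(\br{v_t,\Delta\psi}-\kappa\br{u_tv_t,\psi}\big)\,dt.
\end{equation}
\item $\int_0^{t_0}\int e^{|y|/\sqrt t}\,v_t(y)\,dy\,dt<\infty$ for some $t_0>0$.
\end{enumerate}
\end{defi}

The term $uv$ is bounded in $L^1\cap L^\infty$, locally in $t>0$. So Duhamel's formula holds from any positive time, and $v\in C((0,\infty);L^1)$. By interior parabolic regularity, $v$ is a classical solution for $t>0$. Its mass is non-increasing. Existence will come from the particle system, in Section 5.

\begin{prop}\label{Puniq}
There is at most one solution with given data.
\end{prop}

\begin{proof}
Let $v,v'$ be two solutions and $w=|v-v'|$. We have
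\[
v(v+\varphi)-v'(v'+\varphi)=(v-v')(v+v'+\varphi),\qquad v+v'+\varphi\ge\max(v,v')\ge w.
\]
Kato's inequality gives $\partial_tw\le\Delta w-\kappa w^2$ in the sense of distributions. Thus $\|w_t\|_{L^1}$ is non-increasing. Comparing $w$ with $1/(\kappa(t-\tau))$ for $t>\tau$, and letting $\tau\downarrow0$, we also get $w_t\le1/(\kappa t)$.

By property 3, there is a sequence of times $t\downarrow0$ along which $\int e^{|y|/\sqrt t}(v_t+v_t')\,dy\le1/t$. Splitting the integral of $w_t$ at $|y|=t^{2/5}$, we find along this sequence
\[
\|w_t\|_{L^1}\le Ct^{1/5}+t^{-1}\exp(-t^{-1/10})\longrightarrow0.
\]
Hence $w=0$.
\end{proof}

Whenever the solution exists, we denote its final mass by $\cM(q,p)$.

\begin{lemma}\label{Lscale}
Suppose that the solution with data $(q,p)$ exists.
\begin{enumerate}
\item For $\lambda>0$ and an orthogonal matrix $O$, the solution with data $(\lambda q,\lambda^2Op)$ exists, and $\cM(\lambda q,\lambda^2Op)=\lambda\cM(q,p)$.
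\item $\cM(q,p)>0$ if and only if $p\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The new solution is $\lambda^{-2}v_{t/\lambda^2}(O^{-1}y/\lambda)$.

2. If $p=0$, then $v=0$ is the solution. If $p\ne0$, then $\varphi_t(y)=(q+p\cdot y/(2t))g_t(y)$ is negative on a half-space, so $\|v_2\|_{L^1}>0$. Since $\partial_tu=\Delta u-\kappa uv$, we have $\|u_t\|_{L^\infty}\le C(t-1)^{-3/2}\|u_1\|_{L^1}$ for $t>1$. This is integrable on $[2,\infty)$. The claim follows from
\[
\frac d{dt}\|v_t\|_{L^1}\ge-\kappa\|u_t\|_{L^\infty}\|v_t\|_{L^1}.\qedhere
\]
\end{proof}

\section{Some properties of the particle system}

From now on we consider a sequence of initial laws, each with a scale $R$, where $R\to\infty$.

\begin{hypo}\label{H}
There are constants $\theta\in(0,1/2]$ and $K_1,K_2,\dots$ such that each initial law has the following properties.
\begin{enumerate}
\item The charge $Q\ge0$ is not random. There is a number $L\in[R^\theta,R^{1-\theta}]$ such that $\eta_0$ is supported in $\Lambda=\{x\in\ZZ^3:|x|\le L\}$ and $n_0\le K_1R^4/L^2$.
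\item There is a non-random probability $\nu$ on $\Lambda$ such that, for all $\psi:\Lambda\to\RR$ and all integers $m\ge1$,
\[
\big\|\br{\eta_0,\psi}-Q\br{\nu,\psi}\big\|_m\le K_mR^2\Lip(\psi).
\]
\end{enumerate}
\end{hypo}

The estimates of this section hold for large $R$. The constants, and the threshold for $R$, depend only on $\theta$, on $(K_m)$ and on the indicated indices. They do not depend on $Q$.

The first lemma is a version of the annihilation estimate of \cite{BL91}. Put
\[
H_r(\alpha,\beta)=\min(\alpha,\beta,\alpha\beta/r),\qquad\alpha,\beta\ge0.
\]

\begin{lemma}\label{Lkill}
There are absolute constants $c_0,r_0>0$ with the following property. Let $r\ge r_0$. Suppose that at time $t$ a cube of side $2r$ contains at least $\alpha$ particles of type $A$ and at least $\beta$ of type $B$. Then, given $\cF_t$, the expected number of the particles in this cube which are dead at time $t+r^2$ is at least $c_0H_r(\alpha,\beta)$.
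\end{lemma}

\begin{proof}
Since $H_r$ is monotone, we may assume that $\alpha,\beta$ are the exact numbers. We may also assume $t=0$ and $\alpha\le\beta$. Join two opposite particles of the cube by an edge if their paths meet in $[r^2/2,r^2]$. By \eqref{LLT}, the expected time which two such paths spend together in this interval is at least $c/r$. By \eqref{RW}, it is at most $1/\kappa$ times the probability of the edge. So each edge has probability at least $c'/r$. By Lemma \ref{Lmeet}, two given edges with a common vertex are both present with probability at most $C/r^2$.

Let $\ell=\lfloor c''r\rfloor$, with $c''>0$ small. Consider a group of $\alpha'\le\ell$ particles of type $A$ and $\beta'\le\ell$ of type $B$. The expected number of isolated edges in the graph induced on this group is at least
\[
\alpha'\beta'\big(c'/r-2C\ell/r^2\big)\ge c'\alpha'\beta'/(2r).
\]
These edges are disjoint, and each contains a dead particle. If $\alpha\ge\ell$, use $\lfloor\alpha/\ell\rfloor$ disjoint groups with $\alpha'=\beta'=\ell$. Otherwise use one group with $\alpha'=\alpha$ and $\beta'=\min(\beta,\ell)$.
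\end{proof}

We shall combine this with the inequality
\begin{equation}\label{EH}
\beta-H_r(\alpha,\beta)\le\big(r-(\alpha-\beta)\big)^+.
\end{equation}
It is clear if $H_r$ equals $\alpha$ or $\beta$. In the remaining case $\alpha<r$, and the left side is at most $\beta\le r-\alpha+\beta$.

Define the weighted number of minority particles by
\[
W_t=\br{b_t,f_{t+L^2}},\qquad f_s(x)=\prod_{i=1}^3\cosh(x_i/\sqrt s)\ge1.
\]
We also use the partition of unity $\chi_{z,r}(x)=\prod_{i=1}^3(1-|x_i/r-z_i|)^+$, $z\in\ZZ^3$.

\begin{prop}\label{Pstep}
For each integer $k\ge2$ there are $\eps\in(0,1/k]$ and a finite set $Z\subset\ZZ^3$, depending only on $k$, with the following property. For $t\ge0$, $s=t+L^2$ and $r=\sqrt{\eps s}$,
\begin{equation}\label{Estep}
\E[W_{t+\eps s}\mid\cF_t]\le(1+\eps)^{-k}W_t+\sum_{z\in Z}\big(r-\br{\eta_t,\chi_{z,r}}\big)^+.
\end{equation}
Moreover, $\E[W_{t+h}\mid\cF_t]\le e^6W_t$ for $0\le h\le s$.
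\end{prop}

\begin{proof}
Let first $\eps\in(0,1]$ be arbitrary, and $s'=(1+\eps)s$. Since $s'\ge1$,
\[
P_{\eps s}f_{s'}=f_{s'}\exp\big(6\eps s(\cosh(1/\sqrt{s'})-1)\big)\le e^{6\eps}f_{s'}.
\]
As $f_{s'}\le f_s$, this proves the last assertion. Next, for real $y$,
\[
\log\cosh y-\log\cosh\frac y{\sqrt{1+\eps}}\ge\frac\eps4\,|y|\tanh\frac{|y|}2.
\]
Choose $K$ with $(K/4)\tanh(K/2)\ge k+6$, and put $K'=(e^6+k)\cosh^3K$. The two displays give
\begin{equation}\label{Efree}
P_{\eps s}f_{s'}(x)\le e^{-k\eps}f_s(x)+K'\eps\,\mathbf 1_{\{|x|_\infty\le K\sqrt s\}}.
\end{equation}
Now fix $\eps\le1/k$ with $K'\eps\le\min(1,c_0/16)$. Let $Z=\{z:|z|_\infty\le K/\sqrt\eps+1\}$. Then $\sum_{z\in Z}\chi_{z,r}=1$ on the cube in \eqref{Efree}, and $r\ge r_0$ for large $R$.

Write $\alpha_z=\br{a_t,\chi_{z,r}}$ and $\beta_z=\br{b_t,\chi_{z,r}}$. Each site belongs to at most eight of the cubes $\{\chi_{z,r}>0\}$, and half of all deaths are of type $B$. By Lemma \ref{Lkill}, the conditional expected number of deaths of type $B$ in $(t,t+r^2]$ is at least $(c_0/16)\sum_{z\in Z}H_r(\alpha_z,\beta_z)$. Compared with free motion, each of them lowers $W_{t+\eps s}$ by at least one. Hence
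\[
\E[W_{t+\eps s}\mid\cF_t]\le e^{-k\eps}W_t+K'\eps\sum_{z\in Z}\big(\beta_z-H_r(\alpha_z,\beta_z)\big),
\]
and \eqref{EH} gives \eqref{Estep}.
\end{proof}

For a given $k$, we apply \eqref{Estep} along the grid
\[
s_j=L^2(1+\eps)^j,\qquad t_j=s_j-L^2,\qquad r_j=\sqrt{\eps s_j}.
\]
Let $Y_j$ be the sum in \eqref{Estep} at time $t_j$. Iterating, and using $(1+\eps)^k\le e$, we get for $i\le j$
\begin{equation}\label{Eiter}
\E[W_{t_j}\mid\cF_{t_i}]\le(s_i/s_j)^kW_{t_i}+e\sum_{l=i}^{j-1}(s_l/s_j)^k\,\E[Y_l\mid\cF_{t_i}].
\end{equation}
Define $\zeta_{j,z}$ by
\begin{equation}\label{Ezeta}
\br{\eta_{t_j},\chi_{z,r_j}}=Q\br{\nu,P_{t_j}\chi_{z,r_j}}+\zeta_{j,z}.
\end{equation}
The first term on the right is non-negative, so
\begin{equation}\label{EY}
Y_j\le\sum_{z\in Z}\big(r_j+|\zeta_{j,z}|\big).
\end{equation}
Since $\Lip(\chi_{z,r})\le\sqrt3/r$, Hypothesis \ref{H} and Lemma \ref{Lmart} give
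\begin{equation}\label{Enoise}
\|\zeta_{j,z}\|_m\le C_{k,m}\,s_j^{-1/2}\Big(R^4+\int_0^{t_j}\|n_\tau\|_m\,d\tau\Big)^{1/2}.
\end{equation}

\begin{prop}\label{Papriori}
Let $k\ge2$, $m\ge1$, $t\ge0$ and $s=t+L^2$.
\begin{enumerate}
\item[a)] With $C$ independent of $k$,
\[
\int_0^t\|n_\tau\|_m\,d\tau\le CR^4/k+C_{k,m}\,t\,(\sqrt s+R^2/L)+Qt.
\]
\item[b)] $\|\zeta_{j,z}\|_m\le C_{k,m}\big(R^2/\sqrt{s_j}+s_j^{1/4}+R/\sqrt L+\sqrt Q\big)$.
\item[c)] If $s\ge R^{2-\theta}$, then $\E W_t\le C\big(R^2/\sqrt s+\sqrt s+R/\sqrt L+\sqrt Q\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Insert the crude bound $n_\tau\le K_1R^4/L^2$ in \eqref{Enoise}. With \eqref{EY}, this gives $\|Y_j\|_m\le C_{k,m}(\sqrt{s_j}+R^2/L)$. Also $W_0\le4n_0$. Use \eqref{Eiter} with $i=0$, and Lemma \ref{Lconc} from time zero, to obtain
\[
\|\br{b_{t_j},1}\|_m\le4K_1R^4L^{-2}(1+\eps)^{-jk}+C_{k,m}(\sqrt{s_j}+R^2/L).
\]
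The process $\br{b_t,1}$ is non-increasing, and
\[
\sum_{j\ge0}(t_{j+1}-t_j)(1+\eps)^{-jk}=\frac{\eps L^2}{1-(1+\eps)^{1-k}}\le\frac{2L^2}{k-1}.
\]
This proves a). Inserting a) in \eqref{Enoise} gives b).

For c), fix $k\ge4/\theta$ and choose $j$ with $t_j\le t<t_{j+1}$. Then $s_j\ge s/2$ and $\E W_t\le e^6\,\E W_{t_j}$. Apply \eqref{Eiter} with $i=0$. Its first term is bounded by a constant, because $L^2/s\le R^{-\theta}$. The sum is bounded by means of \eqref{EY}, b) and a geometric series.
\end{proof}

\begin{prop}\label{Ptail}
\begin{enumerate}
\item[a)] For every $k$, $\E M\le C_kR\,(1+Q/R)^{-k}$.
\item[b)] If $Q/R$ is bounded, then the sequence $M/R$ is uniformly integrable.
\end{enumerate}
\end{prop}

\begin{proof}
a) We have $M\le W_t$ for all $t$. Put $\lambda=Q/R$. For bounded $\lambda$, the claim follows from Proposition \ref{Papriori} c) at $t=R^2$. So we fix $k\ge2$ and assume that $\lambda$ exceeds a large constant depending on $k$.

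Choose $i\le j$ with $s_i\in[R^2,2R^2]$ and $s_j\in[\lambda R^2,2\lambda R^2]$. Let $i\le l<j$ and $z\in Z$. The function $\chi_{z,r_l}$ is at least $1/8$ on a cube of side $r_l$. All points of this cube lie within $C_k\sqrt{s_l}$ of all points of $\Lambda$, and $t_l\ge s_l/2$. By \eqref{LLT},
\[
\br{\nu,P_{t_l}\chi_{z,r_l}}\ge c_k>0.
\]
Since $\lambda$ is large, $r_l\le\sqrt{2\lambda}\,R\le c_kQ/2$. Hence, by \eqref{Ezeta},
\[
Y_l\le\sum_{z\in Z}|\zeta_{l,z}|\,\mathbf 1_{\{|\zeta_{l,z}|\ge c_kQ/2\}}.
\]
Proposition \ref{Papriori} gives $\|\zeta_{l,z}\|_{2k}\le C_k\sqrt\lambda\,R$ and $\E W_{t_i}\le C\sqrt\lambda\,R$. Therefore
\[
\E Y_l\le C_k(\sqrt\lambda\,R)^{2k}Q^{1-2k}=C_kR\lambda^{1-k}.
\]
Now \eqref{Eiter} yields $\E M\le\E W_{t_j}\le C_kR\lambda^{1-k}$. Since $k$ is arbitrary, a) follows.

b) Fix $k\ge4/\theta$. Choose $s_i\in[R^{2-\theta},2R^{2-\theta}]$ and $s_j\in[R^2,2R^2]$. By Proposition \ref{Papriori} c), $\E W_{t_i}+\E n_{t_i}\le CR^{1+\theta/2}$. By Lemma \ref{Lconc}, $\br{b_{t_j},1}$ differs from its conditional expectation given $\cF_{t_i}$ by $o(R)$ in $L^1$. That conditional expectation is bounded by the right side of \eqref{Eiter}. There the first term is $o(R)$ in $L^1$. The sum is $O(R)$ in $L^2$, by \eqref{EY} and Proposition \ref{Papriori} b). Since $M\le\br{b_{t_j},1}$, the claim follows.
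\end{proof}

\section{The limit law of the number of survivors}

We can now state the general result.

\begin{theo}\label{Tgen}
\begin{enumerate}
\item For all $q\ge0$ and $p\in\RR^3$, equation \eqref{PDE} has a unique solution with data $(q,p)$. The function $\cM$ is continuous and has the form \eqref{EF}, where $F$ is continuous and $0<F(z)\le C_k(1+z)^{-k}$ for every $k$.
\item If Hypothesis \ref{H} holds and $Q/R$ is bounded, then
\[
\E\,\Big|\frac MR-\cM\Big(\frac QR,\frac D{R^2}\Big)\Big|\longrightarrow0.
\]
\end{enumerate}
\end{theo}

\begin{rem}
The theorem covers non-random states as well. For example, let $\eta_0(x)=\operatorname{sign}(x_1)$ on $\Lambda$, so that the two types fill opposite half-balls. Hypothesis \ref{H} holds with $R=L^2$, and $|D|/L^4\to\pi/2$. Hence $M/L^2\to F(0)\sqrt{\pi/2}$ in $L^1$.
\end{rem}

We first deduce both theorems from the following proposition, and prove it afterwards.

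\begin{prop}\label{Plimit}
Suppose that Hypothesis \ref{H} holds and $Q/R\to q<\infty$. Then every subsequence has a further subsequence along which $(D/R^2,M/R)$ converges in law to a pair $(p,\mu)$ with the following property. Almost surely, the solution with data $(q,p)$ exists and $\mu=\cM(q,p)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{Tgen}]
Fix $(q,p)$ and let $L=\sqrt R$. Obtain $x_R\in\ZZ^3$ by rounding the coordinates of $Lp/(1+|p|)$ towards zero. Set
\[
\eta_0=\lfloor qR\rfloor\,\delta_0+\lfloor(1+|p|)R^{3/2}\rfloor\,(\delta_{x_R}-\delta_0).
\]
For large $R$, Hypothesis \ref{H} holds with $\theta=1/2$, $\nu=\delta_0$ and $K_m=1+|p|$. Moreover $(Q/R,D/R^2)\to(q,p)$. Propositions \ref{Plimit} and \ref{Puniq} give existence and uniqueness. With Proposition \ref{Ptail} b), they also give $\E M/R\to\cM(q,p)$.

Let $(q_n,p_n)\to(q,p)$. Take the state just constructed for $(q_n,p_n)$, at a scale $R_n\to\infty$ so large that $(Q/R_n,D/R_n^2,\E M/R_n)$ is within $1/n$ of $(q_n,p_n,\cM(q_n,p_n))$. This diagonal sequence again satisfies Hypothesis \ref{H}, so $\E M/R_n\to\cM(q,p)$. Hence $\cM$ is continuous.

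Put $F(z)=\cM(z,e_1)$, where $e_1$ is a unit vector. Lemma \ref{Lscale} gives \eqref{EF} and $F>0$. Proposition \ref{Ptail} a) gives the upper bound on $F$, because the constants $K_m$ above do not depend on $q$. This proves 1.

In 2., the difference tends to zero in probability, by Proposition \ref{Plimit} and the continuity of $\cM$. Hypothesis \ref{H}, applied to the coordinate functions, gives
\begin{equation}\label{ED}
\|D\|_2\le QL+CR^2\le CR^2.
\end{equation}
Since $\cM(q,p)\le C\sqrt{|p|}$, Proposition \ref{Ptail} b) shows that the difference is uniformly integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Let $R=N^{5/12}$ and let $\nu$ be uniform on $\Lambda$. Since $L\sim(3N/(4\pi))^{1/3}$, part 1 of Hypothesis \ref{H} holds for large $N$, with $\theta=1/6$. Let $x_1,\dots,x_N$ be the sampled positions. Then
\[
\br{\eta_0,\psi}-Q\br{\nu,\psi}=\sum_{i\le(N+Q)/2}\big(\psi(x_i)-\br{\nu,\psi}\big)-\sum_{i>(N+Q)/2}\big(\psi(x_i)-\br{\nu,\psi}\big).
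\]
Hoeffding's inequality holds for sampling with and without replacement \cite{Ho}. It bounds the $L^m$ norm of each sum by $C_m\sqrt N\,L\Lip(\psi)$. So part 2 holds, uniformly in $Q$. Assertion 2 is now Proposition \ref{Ptail} a); small values of $N$ are absorbed in the constant.

The measure $\nu$ is centred, with covariance $(1+o(1))L^2/5$ times the identity. Suppose that $Q=O(R)$. Then $D/R^2\to\sigma G$ in law. With replacement, this is Lindeberg's theorem. Without replacement, $D=2\sum_{i\le(N+Q)/2}x_i$ has the same asymptotic covariance. Its summands are uniformly negligible, and we use the central limit theorem for sampling from a finite population \cite{Ha}. Assertion 1 follows from Theorem \ref{Tgen} and Proposition \ref{Ptail} b).

For equal concentrations, condition on $Q$, which is the absolute value of a sum of $N$ fair signs. The conditional law is that of the cloud of charge $Q$. We have $\PP(Q=l)\le C/\sqrt N$ for all $l$. Since $R=o(\sqrt N)$, we also have
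\[
\PP(Q=l)\sim\frac4{\sqrt{2\pi N}}
\]
uniformly over $0<l=O(R)$ with $l\equiv N$ modulo $2$. These values of $l$ have spacing two. Assertions 1 and 2, with dominated convergence, give
\[
\frac{\sqrt N}{R^2}\,\E M\longrightarrow\frac2{\sqrt{2\pi}}\int_0^\infty\E\,\cM(q,\sigma G)\,dq=\frac{2\sigma\,\E|G|}{\sqrt{2\pi}}\int_0^\infty F(z)\,dz.
\]
Finally, $R^2/\sqrt N=N^{1/3}$ and $\E|G|=2\sqrt{2/\pi}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Plimit}]
Write $\psi_R=\psi(\cdot/R)$, and introduce the measures
\[
U^R_t=\frac1R\sum_xa_{tR^2}(x)\,\delta_{x/R},\qquad V^R_t=\frac1R\sum_xb_{tR^2}(x)\,\delta_{x/R}.
\]
By Proposition \ref{Papriori} c), for each $t>0$,
\begin{equation}\label{Eexp}
\limsup_{R\to\infty}\E\int\exp\Big(\frac{|y|}{\sqrt{t+L^2/R^2}}\Big)V^R_t(dy)\le C\big(t^{-1/2}+t^{1/2}\big).
\end{equation}
For $\tau,K>0$, let $\Omega_{\tau,K}=\{n_{\tau R^2}\le KR\}$. For large $R$, its complement has probability at most $C_\tau/K$.

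\medskip\noindent{\it Step 1: the signed field.}
Fix $t>0$ and $\psi\in C_c^\infty(\RR^3)$. Since $k$ is arbitrary in Proposition \ref{Papriori} a), we have $\int_0^{tR^2}\E n_s\,ds=o(R^4)$. By Lemma \ref{Lmart},
\[
\br{\eta_{tR^2},\psi_R}=\br{\eta_0,P_{tR^2}\psi_R}+o(R)\quad\text{in }L^2.
\]
Let $X$ be a walk from the origin, and $h(y)=\E\,\psi(y+X(tR^2)/R)$. The second derivatives of $h$ are bounded uniformly in $R$. Also $h(0)\to\br{g_t,\psi}$ and $\nabla h(0)\to\br{g_t,\nabla\psi}$. On $\Lambda$ we can write
\[
P_{tR^2}\psi_R(x)=h(0)+\nabla h(0)\cdot x/R+\rho(x),
\]
with $|\rho|\le CL^2/R^2$ and $\Lip(\rho)\le CL/R^2$. Hypothesis \ref{H} gives $\E|\br{\eta_0,\rho}|\le C(QL^2/R^2+L)=o(R)$. With \eqref{ED}, we conclude that
\begin{equation}\label{Esigned}
\br{U^R_t-V^R_t,\psi}-\br{\varphi_t^{q,D/R^2},\psi}\longrightarrow0\quad\text{in }L^1.
\end{equation}

\medskip\noindent{\it Step 2: tightness.}
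Fix $\tau,K$ and $T>2\tau$. We work conditionally on $\cF_{\tau R^2}$, on the event $\Omega_{\tau,K}$. Constants may depend on $\tau,K,T$ and $\psi$. Let $\Xi^R_t$ be the number of annihilations in $(2\tau R^2,tR^2]$, divided by $R$. By Lemma \ref{Lmeet}, for $t\ge2\tau$ and $\delta R^2\ge1$, the mean of $\Xi^R_{t+\delta}-\Xi^R_t$ is at most
\[
R^{-1}(KR)^2\,C\delta R^2(\tau R^2)^{-3/2}\le C\delta.
\]
By Lemma \ref{Lconc}, the variance of $\Xi^R_t$ is $O(1/R)$. The process $\Xi^R$ is monotone. Using a fixed grid of mesh $\delta$, we see that its modulus of continuity on $[2\tau,T]$ at scale $\delta$ is at most $C\delta+o(1)$ in probability.

For $\psi\in C_c^\infty(\RR^3)$, the process $\br{V^R_t,\psi}-\br{V^R_{2\tau},\psi}$ is the sum of three terms. The jumps of living particles contribute a drift with bounded derivative and a martingale with bracket $O(1/R)$. The removals contribute a term whose increments are bounded by $\|\psi\|_\infty$ times those of $\Xi^R$. So $\br{V^R,\psi}$ is tight on $[2\tau,T]$, with continuous limit points.

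Now let $K\to\infty$ and $\tau\to0$. It follows that $V^R$ is tight as a process on $(0,\infty)$ with values in the Radon measures, for the vague topology, and that its limit points are continuous; see \cite[Chapter 16]{Ka}. The variables $D/R^2$ and $M/R$ are bounded in $L^1$. Passing to a subsequence and using Skorokhod's representation, we realize the systems on one probability space so that
\[
(D/R^2,M/R,V^R)\longrightarrow(p,\mu,V)\quad\text{almost surely}.
\]
Fix $t>0$. By \eqref{Eexp}, $\br{V^R_t,1}\to\br{V_t,1}$ in probability. By \eqref{Esigned}, $U^R_t$ converges vaguely in probability to $V_t+\varphi^{q,p}_t\,dy$. This measure is therefore non-negative. By continuity, this holds almost surely for all $t$ at once.

\medskip\noindent{\it Step 3: bounds on the limit.}
Let $t>\tau$ and $0\le\psi\in C_c^\infty(\RR^3)$. Then $\br{V^R_t,\psi}$ is at most $R^{-1}\sum_j\psi_R(X_j(tR^2))$, where $j$ runs over the particles of type $B$ alive at time $\tau R^2$. Given $\cF_{\tau R^2}$, this quantity has variance at most $C\br{V^R_\tau,1}/R$. By \eqref{RW}, its conditional mean is at most
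\[
C(t-\tau)^{-3/2}\br{V^R_\tau,1}\,R^{-3}\sum_x\psi(x/R),
\]
with an absolute constant $C$. Passing to the limit, and using also the monotonicity of the mass, we get
\[
V_t(dy)\le C(t-\tau)^{-3/2}\br{V_\tau,1}\,dy,\qquad\br{V_t,1}\le\br{V_\tau,1}<\infty.
\]
These bounds hold almost surely for all rational $\tau<t$, and then for all $t>\tau$ by continuity. Thus $V_t$ has a density $v_t$ with property 1 of Definition \ref{Dsol}. Property 3 follows from \eqref{Eexp} and Fatou's lemma, because $t^{-1/2}$ is integrable at zero.

\medskip\noindent{\it Step 4: the equation.}
Put $u=v+\varphi^{q,p}$. For $\psi\in C_c^\infty(\RR^3)$, let
\[
\mathcal E(t,\delta)=\br{v_{t+\delta},\psi}-\br{v_t,g_\delta*\psi}+\kappa\int_0^\delta\br{v_t\psi,g_{2s}*u_t}\,ds.
\]
By Step 3 and the continuity of $V$, the quantity $\delta^{-1}\int_{t_1}^{t_2}\mathcal E(t,\delta)\,dt$ converges almost surely, as $\delta\to0$, to the difference of the two sides of \eqref{Eweak}. Let $2\tau\le t_1$. By Lemma \ref{Lreact} below and Fatou's lemma, this difference vanishes almost surely on $\{q+2\br{V_\tau,1}<K\}$, for every $K$. Using countably many $\psi,t_1,t_2$ and then approximation, we find that $v$ is almost surely a solution with data $(q,p)$.

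\medskip\noindent{\it Step 5: late annihilations.}
Let $T\ge2$. Apply Lemma \ref{Lmeet} to all pairs of particles alive at time $R^2$. This gives
\[
0\le\E\big[\br{V^R_T,1}-M/R\,;\,\Omega_{1,K}\big]\le CK^2(T-1)^{-1/2},
\]
and the integrand is non-negative. Letting $R$, then $T$, and then $K$ tend to infinity, we obtain $\mu=\lim_{T\to\infty}\br{V_T,1}=\cM(q,p)$.
\end{proof}

The last lemma identifies the reaction term.

\begin{lemma}\label{Lreact}
In the setting of Step 4, there is $C=C(\tau,K,\psi)$ such that, for $t\ge2\tau$ and $0<\delta\le1$,
\[
\E\big[\,|\mathcal E(t,\delta)|\,;\,q+2\br{V_\tau,1}<K\big]\le C\delta^{3/2}.
\]
\end{lemma}

\begin{proof}
All expectations for the particle system are restricted to the event $\Omega_{\tau,K}\in\cF_{\tau R^2}$. Let $\mathcal A$ and $\mathcal B$ be the sets of labels of the two types which are alive at time $tR^2$. Join $i\in\mathcal A$ to $j\in\mathcal B$ if their paths meet in $I=[tR^2,(t+\delta)R^2]$. For $j\in\mathcal B$, let $d_j$ be its degree, and let $\omega_j$ be the indicator that $j$ dies during $I$. Let $\psi_j$ and $\psi'_j$ be the values of $\psi_R(X_j)$ at the beginning and at the end of $I$. Then
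\begin{equation}\label{Ecount}
R\br{V^R_{t+\delta},\psi}=\sum_{j\in\mathcal B}\psi'_j-\sum_{j\in\mathcal B}\omega_j\psi'_j.
\end{equation}

To bound a sum of non-negative terms over $\mathcal A$ and $\mathcal B$, we extend it to all labels of the same types which were alive at time $\tau R^2$. There are at most $KR$ such labels, and their paths are independent given $\cF_{\tau R^2}$.

Every annihilation in $I$ corresponds to an edge, and every isolated edge produces an annihilation. So $\omega_j\le d_j$, and $\sum_j(d_j-\omega_j)$ is at most twice the number of pairs of edges with a common vertex. Lemma \ref{Lmeet} gives
\[
\E\sum_j(d_j-\omega_j)\le C(KR)^3(\delta R^2)^2(\tau R^2)^{-3}\le C\delta^2R.
\]
For a free walk, $\psi'_j-\psi_j$ has $L^2$ norm at most $C\sqrt\delta$. The conditional bound in Lemma \ref{Lmeet} and the Cauchy--Schwarz inequality give
\[
\E\sum_jd_j|\psi'_j-\psi_j|\le C(KR)^2(\tau R^2)^{-3/2}\,\delta R^2\sqrt\delta\le C\delta^{3/2}R.
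\]
We may therefore replace the last sum in \eqref{Ecount} by $\sum_jd_j\psi_j$, at a cost $C\delta^{3/2}R$ in $L^1$. Now take conditional expectations given $\cF_{tR^2}$. By Lemma \ref{Lconc}, this changes the left side of \eqref{Ecount} by $O(\sqrt R)$ in $L^1$. Moreover, $P_{\delta R^2}\psi_R-(g_\delta*\psi)_R\to0$ uniformly. Writing $x_i=X_i(tR^2)$, we obtain
\begin{equation}\label{Epair}
\E\,\Big|\br{V^R_{t+\delta},\psi}-\br{V^R_t,g_\delta*\psi}+\frac1R\sum_{i\in\mathcal A,\,j\in\mathcal B}\psi_j\,\pi_{\delta R^2}(x_i-x_j)\Big|\le C\delta^{3/2}+o(1).
\end{equation}

By \eqref{RW}, every function $\phi$ on $\ZZ^3$ satisfies
\[
\frac1R\,\E\sum_{i\in\mathcal A,\,j\in\mathcal B}|\phi(x_i-x_j)|\le CR^{-2}\sum_z|\phi(z)|.
\]
Let $0<\eps<\delta$ and $\gamma_\eps=\int_\eps^\delta g_{2s}\,ds$. By part 2 of Lemma \ref{Lmeet} and \eqref{LLT},
\[
\sum_z\big|\pi_{\delta R^2}(z)-\kappa R^{-1}\gamma_\eps(z/R)\big|\le(\kappa\eps+o(1))R^2.
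\]
So, at a further cost $C\eps+o(1)$, the last term inside the absolute value in \eqref{Epair} can be replaced by
\[
\kappa\iint\psi(y)\,\gamma_\eps(y'-y)\,U^R_t(dy')\,V^R_t(dy).
\]
The integrand is continuous and vanishes at infinity, and the total masses are bounded in probability. Hence this term converges in probability to $\kappa\br{v_t\psi,\gamma_\eps*u_t}$. The first two terms in \eqref{Epair} converge for the same reason. Finally, $n_{\tau R^2}/R\to q+2\br{V_\tau,1}$ in probability. We apply Fatou's lemma on the event $\{q+2\br{V_\tau,1}<K\}$, first as $R\to\infty$ and then as $\eps\to0$. This proves the lemma.
\end{proof}

\end{document}
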